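\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Bounding the ends of a minimal surface without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Meeks, P\'erez and Ros that the number of ends of a connected, properly embedded minimal surface of finite topology in $\R^3$ is bounded in terms of its genus. The proof uses no surgery and no induction over scales, and it identifies limit surfaces only in genus zero.
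\end{abstract}

\section{Introduction}

Write $\cM$ for the set of connected minimal surfaces that are properly embedded in $\R^3$. This paper concerns the relation between the genus $g$ and the number $k$ of ends of a surface in $\cM$ with finite topology. The expected relation is the following.

\begin{conjecture}[Hoffman, Meeks]
Every surface in $\cM$ with finite topology satisfies $k\le g+2$.
\end{conjecture}

Collin~\cite{col} showed that these surfaces have finite total curvature when $k\ge2$. The catenoid is the only one with $k=2$ (Schoen~\cite{sc1}), and the only one with $g=0$ and $k\ge 2$ (L\'opez and Ros~\cite{lr}). Examples with more ends are due to Costa, to Hoffman and Meeks, and to Traizet, among others; see~\cite{hm,tra}. For arbitrary genus, the main result in the direction of the conjecture is the next theorem, which we prove again here.

\begin{theorem}[Meeks, P\'erez, Ros~\cite{mpr}]\label{main}
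For each $g\ge0$ there is a constant $C(g)$ such that every surface in $\cM$ with finite topology and genus $g$ has at most $C(g)$ ends.
\end{theorem}

As noted in~\cite{mpr}, properness can be weakened to completeness by~\cite{cm1}. Also, when $k\ge2$ the Gauss map has degree $g+k-1$~\cite{jm}, so Tysk's inequality~\cite{ty} bounds the Morse index in terms of $g$.

The only earlier proof that we know is that of~\cite{mpr}, surveyed in~\cite{per}. It blows up a sequence of counterexamples at the smallest scale of topology, analyzes the finite genus limit, replaces part of each surface by non-minimal disks, and starts again. At each stage it must show that the earlier replacements do not interfere with the new limit.

We never modify the surfaces. We first show that topology concentrates at no more than $9g+2$ independent places. For this it suffices to study places of genus zero. We then take a maximal family of such places, and two short extremal arguments finish the proof. In particular, the asymptotics of helicoids with handles and of two-limit-ended surfaces of positive genus play no role.

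From~\cite{mpr} we keep the idea of playing many catenoidal necks against the L\'opez--Ros deformation. We also keep the use of flux and of a separating loop to exclude other limits, and the control of least-area barriers through their Gauss maps. Maximal families of blow-up points and Morse theory in spherical shells are familiar from the study of bounded total curvature or index~\cite{ros1,ckm}. The new points are the reduction to genus zero through Lemmas~\ref{curv} and~\ref{oneend}, and the homological count of necks in Section~\ref{secnecks}.

Like the original, our proof rests on Collin's theorem, on Colding--Minicozzi theory and on the theory of genus zero surfaces, and it does not give an explicit $C(g)$. We use no lemma of~\cite{mpr}.

\section{Preliminaries.}

We write $\B(x,r)$ for an open ball of $\R^3$, $\B(r)=\B(\vec0,r)$, and $|A|$ for the norm of the second fundamental form. The flux along a closed curve is the integral of the unit conormal. It depends only on the homology class.

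\begin{definition}
For $M\in\cM$, let $r_M(x)$ be the supremum of the radii $r$ for which all components of $M\cap\B(x,r)$ are simply connected. A sequence $M_n$ is \emph{locally simply connected} in an open set $U$ if, on each compact subset of $U$, the $r_{M_n}$ have a common positive lower bound for $n$ large.
\end{definition}

By the convex hull property, simple connectivity of the components passes from a ball to any ball inside it. So if $M$ is not simply connected, then $r_M$ is positive, finite and $1$-Lipschitz on $\R^3$.

\subsection{Quoted results.}

\begin{theorem}[Colding, Minicozzi~\cite{cm2}]\label{compact}
Let $P\subset\R^3$ be finite. Let $M_n\in\cM$ have bounded genus and be locally simply connected in $\R^3\setminus P$. Then a subsequence satisfies one of the following.
\begin{enumerate}[(a)]
\item Uniformly on compact subsets of $\R^3\setminus P$, we have $|A|\to0$ and the normal lines converge to a fixed direction.
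\item There is a straight line each of whose points is a limit of points $x_n\in M_n$ with $|A|(x_n)\to\infty$.
\item The $M_n$ converge smoothly and with multiplicity one, on compact subsets of $\R^3$, to a non-flat surface in $\cM$.
\end{enumerate}
\end{theorem}

If the curvature is unbounded on some compact set, then (a) or (b) holds by Theorems~0.4, 0.6 and~0.9 of~\cite{cm2}, in the fixed genus form of Part~VII there. Otherwise the limit is a lamination of $\R^3$, and a non-flat leaf has multiplicity one, is proper~\cite{mpr1}, and is the only leaf by the halfspace theorem. See also items 6 and 7 of the first structure theorem in~\cite{mpr3}.

\begin{theorem}[{\cite[Theorem 0.9]{cm2}}]\label{garage}
Let $M_n\in\cM$ be locally simply connected in $\R^3$, with curvature unbounded on some compact set. Suppose that $M_n\cap\B(R_n)$ has genus zero for some $R_n\to\infty$, and that $M_n\cap\B(2)$ has a component which is not simply connected. Then a subsequence converges to a foliation by parallel planes, away from two distinct lines orthogonal to them. On compact sets away from the lines, $M_n$ consists of exactly two multivalued graphs that spiral together, with opposite handedness around the two lines.
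\end{theorem}

Thus, if the sheets are numbered by height, a positive turn around one line raises the number by $2$, and a positive turn around the other lowers it by $2$.

\begin{theorem}[{\cite[Proposition 1.1]{cm1}}]\label{chord}
There is $\delta>0$ with the following property. If $\Sigma$ is an embedded minimal disk and the intrinsic ball of radius $R$ about $x$ lies in $\Sigma\setminus\partial\Sigma$, then the component of $\Sigma\cap\B(x,\delta R)$ through $x$ lies within intrinsic distance $R/2$ of $x$.
\end{theorem}

\begin{theorem}[\cite{col,lr,mpr2}]\label{planar}
A surface of genus zero in $\cM$ that is not simply connected is a catenoid or a Riemann minimal example.
\end{theorem}

A Riemann example is singly periodic, has parallel planar ends, and is foliated between consecutive ends by circles in planes parallel to them. The flux along these circles is not normal to the planes. The homothetic shrinkings of the surface converge, away from one line, to the foliation by these planes. See~\cite[Section 2]{mpr2}.

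The last result is the L\'opez--Ros argument for surfaces with boundary.

\begin{theorem}[Ros~\cite{ros2}; see also~\cite{pr}]\label{ros}
Let $\Omega$ be a connected, properly embedded, non-flat minimal surface with finite total curvature, horizontal ends, and vertical flux along all closed curves. Suppose that $\partial\Omega$ consists of finitely many convex Jordan curves in horizontal planes, transverse to $\Omega$ along these curves. Suppose also that $\Omega$ and the planar disks spanning these curves form an embedded surface, which bounds a region with dihedral angles less than $\pi$. Then $\Omega$ is an annulus.
\end{theorem}

\subsection{Three lemmas.}

\begin{lemma}\label{convex}
\begin{enumerate}
\item A compact connected minimal surface with boundary in two closed balls, of centers $p,q$ and radii at most $|p-q|/10$, lies in one of the balls.
\item Let $Z$ be a closed ball or spherical shell centered at $p$, with boundary transverse to $M\in\cM$. If $|A|(x)\,|x-p|<1$ on $M\cap Z$, then each component of $M\cap Z$ has exactly one boundary curve on the outer sphere. If $Z$ is a ball, each component is a disk.
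\end{enumerate}
\end{lemma}

\begin{proof}
The function $f=|x-p|\,|x-q|$ has subharmonic logarithm on a minimal surface. In item 1 we have $f<|p-q|^2/4$ on the boundary, hence everywhere. So the surface misses the plane bisecting $p$ and $q$, and the convex hull property applies. In item 2, $|x-p|^2$ has positive definite Hessian on $M\cap Z$. All its critical points are therefore local minima, and Morse theory gives the claim.
\end{proof}

For the rest of this section, $M\in\cM$ has finite total curvature and $k\ge2$ horizontal ends, numbered by height. Then $|A|(x)|x|\to0$ at infinity, and loops around the ends have vertical flux. Let $X^+,X^-$ be the closures of the two components of $\R^3\setminus M$. By Mayer--Vietoris, with coefficients in $\Z$ or $\Z_2$,
\begin{equation}\label{MV}
H_1(M)\cong H_1(X^+)\oplus H_1(X^-).
\end{equation}
The same holds after intersecting the three sets with an open ball.

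The boundary of a large solid vertical cylinder meets $M$ in curves $\ve_1,\dots,\ve_k$, one on each end, which we orient as the boundary of the compact part of $M$. Put $c_j=\ve_1+\dots+\ve_j$ for $0\le j\le k$. The only relation among the $\ve_i$ in $H_1(M)$ is $c_k=0$. A simple closed curve in $X^\pm$ on the boundary of such a cylinder will be called a \emph{far curve}.

\begin{lemma}\label{hom}
\begin{enumerate}
\item Let $\gamma^\pm$ be integer cycles in $M$, null-homologous in $X^\pm$ respectively. If $\gamma^++\gamma^-$ is homologous in $M$ to a separating curve, then $\gamma^+$ and $\gamma^-$ have vertical flux.
\item Let $\Gamma$ be a mod $2$ cycle in $M$ that is null-homologous in $X^+$ and homologous in $X^-$ to a far curve. Then $\Gamma$ is homologous in $M$ to some $c_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\ve_i$ cut the boundary of the cylinder into regions $Y_0,\dots,Y_k$, which lie alternately in $X^+$ and $X^-$. The cycle $c_j$ bounds $Y_{j-1}\cup Y_{j-3}\cup\cdots$. So $c_j$ is null-homologous on the side that does not contain $Y_j$. On the side that contains $Y_j$, the cycle $c_j=c_{j-1}+\ve_j$ is homologous to $\ve_j$.

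A separating curve is homologous to a combination of the $c_j$. So in item~1 we can write $\gamma^++\gamma^-=c^++c^-$, where $c^\pm$ is a combination of the $c_j$ and is null-homologous in $X^\pm$. By (\ref{MV}), $\gamma^\pm=c^\pm$ in $H_1(M)$.

In item 2 the far curve lies in some $Y_j\subset X^-$, where it is trivial or homologous to $\ve_j$. By (\ref{MV}), $\Gamma$ is homologous in $M$ to $c_0=0$ or to $c_j$.
\end{proof}

We will use the standard barrier construction~\cite{my,msy}. If $\Gamma$ is the compact boundary of a subdomain of $M$ and $X=X^\pm$, then $\Gamma$ bounds a properly embedded, two-sided minimal surface $\Sigma\subset X$ whose compact pieces minimize area mod $2$ in $X$. We discard any components without boundary and call $\Sigma$ a \emph{least-area surface}. Being stable, it has finite total curvature~\cite{fc} and satisfies $|A|\le C/\mathrm{dist}(\cdot,\Gamma)$ with $C$ universal~\cite{sc2}. Its ends are horizontal, because they do not cross those of $M$.

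\begin{lemma}\label{gauss}
Fix unit vectors $\nu,\nu'$, possibly equal, and let $K\subset\mathbb S^2$ be the union of the closed caps of sufficiently small radius about $\pm\nu,\pm\nu'$. Let $S$ be a connected, non-compact, closed subdomain of a least-area surface, with compact non-empty boundary. If the Gauss map $N$ sends $\partial S$ into $K$, then $N(S)$ lies in one of the caps, and this cap contains a vertical vector.
\end{lemma}

\begin{proof}
The map $N$ extends conformally across the ends, with vertical values there. If it takes a value outside $K$, then $N^{-1}(\mathbb S^2\setminus K)$ is a finite branched cover of $\mathbb S^2\setminus K$. For small caps, the first Dirichlet eigenvalue of $\mathbb S^2\setminus K$ is less than $2$. The pullback of the eigenfunction then has negative second variation. Since the punctures have zero capacity, this contradicts stability.
\end{proof}

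\section{The proof of Theorem~\ref{main}.}

Suppose that the theorem fails. Then there are $M_n\in\cM$ of a fixed genus $g$ with $k_n<\infty$ ends, where $2\le k_n\to\infty$. By Collin's theorem each $M_n$ has finite total curvature, and we rotate it so that its ends are horizontal. Put $r_n=r_{M_n}$. We pass to subsequences freely, and all statements about $M_n$ are meant for $n$ large.

\subsection{Sketch of the argument.}

A center is a sequence of points at which $r_n$ is nearly minimal on its own scale. At most $g$ independent centers carry genus. At any other center the limit is a catenoid, and there are at most $8g+2$ of those. Once a maximal family of centers is fixed, Theorem~\ref{compact} applies at every scale. It shows that removing a bounded rescaled ball about each center separates all the ends from one another. The removal creates a bounded number of boundary curves, so $k_n$ is bounded.

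\subsection{Rescaling at the centers of topology.}

\begin{definition}
A \emph{center} is a sequence of points $p_n\in\R^3$ such that, with $\rho_n=r_n(p_n)$, for every $R>0$ we have $r_n\ge\rho_n/2$ on $\B(p_n,R\rho_n)$ for $n$ large. The surfaces \emph{rescaled at} this center are $(M_n-p_n)/\rho_n$. Two centers $p_n,q_n$ are \emph{independent} if $|p_n-q_n|/r_n(q_n)\to\infty$.
\end{definition}

Independence is symmetric, since $q_n\in\B(p_n,R\rho_n)$ implies $r_n(q_n)\ge\rho_n/2$. The surfaces rescaled at a center have the following property.
\begin{itemize}
\item[$(\star)$] On any compact set, balls of radius $1/2$ meet them in disks, while $\B(2)$ meets them in some component that is not simply connected.
\end{itemize}
So Theorem~\ref{compact} applies to them with $P=\varnothing$, and case (a) is excluded by Lemma~\ref{convex}(2).

\begin{lemma}\label{pick}
If $s_n/r_n(x_n)\to\infty$, then there is a center $q_n\in\B(x_n,s_n)$ with $s_n/r_n(q_n)\to\infty$.
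\end{lemma}

\begin{proof}
Let $q_n$ maximize $(s_n-|y-x_n|)/r_n(y)$ over $y\in\overline\B(x_n,s_n)$, and put $\sigma_n=s_n-|q_n-x_n|$. Then $\sigma_n/r_n(q_n)\ge s_n/r_n(x_n)\to\infty$, and $r_n\ge r_n(q_n)/2$ on $\B(q_n,\sigma_n/2)$.
\end{proof}

\begin{proposition}\label{count}
No subsequence of $\{M_n\}_n$ has more than $9g+2$ pairwise independent centers.
\end{proposition}

Take a finite family of pairwise independent centers. Call a center \emph{planar} if $M_n\cap\B(p_n,R_n\rho_n)$ has genus zero for some $R_n\to\infty$. Along a subsequence, each remaining center has positive genus in $\B(p_n,R\rho_n)$ for a fixed $R$. These balls are disjoint, so all but at most $g$ of the centers are planar. The next two subsections bound the number of planar centers by $8g+2$.

\subsection{Controlling the limit at a planar center.}

\begin{lemma}\label{cat}
A subsequence of the surfaces rescaled at a planar center converges smoothly, with multiplicity one, to a catenoid.
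\end{lemma}

\begin{proof}
In this proof $M_n$ denotes the rescaled surface. If the curvature is locally bounded, then case (c) of Theorem~\ref{compact} holds. The limit has genus zero, and by $(\star)$ it is not simply connected. So it is a catenoid or a Riemann example. If the curvature is not locally bounded, Theorem~\ref{garage} applies.

We exclude the Riemann example and the two-line limit together. In both cases let $\nu$ be a unit normal to the parallel planes, and put $J=2g+1$.

\begin{assertion}
A fixed ball contains closed curves $\gamma_0,\dots,\gamma_J$ and disjoint simple closed curves $\alpha_1,\dots,\alpha_J$ of $M_n$ such that:
\begin{enumerate}[({A}1)]
\item The $\gamma_j$ are null-homologous alternately in $X^+$ and in $X^-$.
\item $\alpha_j$ is homologous in $M_n$ to $\gamma_{j-1}+\gamma_j$.
\item Some component of $M_n\setminus\bigcup\alpha_j$ is adjacent to every $\alpha_j$.
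\item The flux along $\gamma_j$ is not a multiple of $\nu$.
\end{enumerate}
\end{assertion}

\noindent\emph{Proof of the assertion.}
On a Riemann example, take one circle $\gamma_j$ in each of $J+1$ consecutive slabs between ends, with alternating orientations. Let $\alpha_j$ be a loop around the end between $\gamma_{j-1}$ and $\gamma_j$. The planar disks spanning the circles lie on alternating sides of the surface. All four properties pass to $M_n$ by smooth convergence.

In the two-line case, measure height along $\nu$, and let $q_1,q_2$ be the points where the lines meet the plane $\nu^\perp$. Fix a small $\eta>0$. Let $I$ be the segment from $q_1$ to $q_2$ with the $\eta$-neighborhoods of its endpoints removed. Choose lifts $s_0,\dots,s_{J+1}\subset M_n$ of $I$ that are consecutive in height and converge to $I$.

The endpoints of $s_j$ and $s_{j+2}$ near $q_i$ are joined by a lift of the circle of radius $\eta$. So they lie in one component of $M_n\cap\B(q_i,2\eta)$. This component separates the ball, and the line in the direction $\nu$ through the two points crosses it in the same sense at both. The line must cross it again in between, necessarily at the endpoint of $s_{j+1}$. Thus all the endpoints near $q_i$ lie in one component. By $(\star)$ and Theorem~\ref{chord}, any two of them are joined by a path in $M_n\cap\B(q_i,1/4)$ of length $O(\eta)$.

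Let $\gamma_j$ be $s_j-s_{j+1}$, closed up by two such paths. The normals of $M_n$ along $s_j$ and $s_{j+1}$ are almost opposite, so the flux along $\gamma_j$ is
\[
\pm2\,(q_2-q_1)\times\nu+O(\eta)+o(1).
\]
This gives (A4) when $\eta$ is small.

The strips between $s_j$ and $s_{j+1}$, ruled in the direction $\nu$, lie alternately in $X^+$ and $X^-$. The curve $\gamma_j$ differs from the boundary of its strip by two loops on the same side of $M_n$, one in each ball $\B(q_i,1/4)$. These loops are null-homologous on that side, by $(\star)$ and the local form of (\ref{MV}). This gives (A1).

Finally, a large circle in $\nu^\perp$ around $q_1$ and $q_2$ is homotopic, in the twice punctured plane, to the loop that runs along $I$, around $q_2$, back along $I$ and around $q_1$. For one orientation of the circle, this loop lifts to a closed curve through $s_{j-1}$ and $s_{j+1}$. Let $\alpha_j$ be the corresponding lift of the circle. Then (A2) holds, since cycles in $M_n\cap\B(q_i,1/4)$ are trivial. Each $\alpha_j$ is joined to $s_{j-1}$, and the $s_j$ are joined to one another, inside the cylinder over the circle. This gives (A3) and proves the assertion.

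\medskip
Consider the graph whose vertices are the components of $M_n\setminus\bigcup\alpha_j$ and whose edges are the $\alpha_j$. If no $\alpha_j$ separated $M_n$, then by (A3) this graph would have at least $J/2>g$ independent cycles, which is impossible. So some $\alpha=\alpha_j$ separates $M_n$. By Lemma~\ref{hom}(1), the flux along $\gamma_j$ is vertical. Hence, by (A4), $\nu$ is not vertical.

The curve $\alpha$ bounds no compact domain of $M_n$. Otherwise $\gamma_j$ would be null-homologous on both sides by (A1) and (A2), and so would have zero flux by (\ref{MV}). Therefore $\alpha$ is non-trivial mod $2$ on one side of $M_n$. On that side it bounds a non-compact least-area surface $\Sigma_n$.

Choose $R_n\to\infty$ so slowly that $M_n/R_n$ converges, away from one line, to the foliation by planes orthogonal to $\nu$. Near the unit sphere the surfaces $\Sigma_n/R_n$ have bounded curvature. They do not cross $M_n/R_n$, so every local limit of them is tangent to the foliation. Hence the normals of $\Sigma_n$ along $\partial\B(R_n)$ converge uniformly to $\pm\nu$. Lemma~\ref{gauss}, applied with arbitrarily small caps to a non-compact component of $\Sigma_n\setminus\B(R_n)$, shows that $\nu$ is vertical. This contradiction proves the lemma.
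\end{proof}

\subsection{Counting the catenoids.}\label{secnecks}

At each planar center of our family, the waist plane of the limit catenoid cuts $M_n$ in a convex curve close to the waist circle. We call this curve a \emph{neck}. It bounds a planar disk in $X^+$ or in $X^-$. It suffices to show that at most $4g+1$ necks have their disks in $X^+$, and we consider only these. By Lemma~\ref{convex}(1), no compact domain of $M_n$ is bounded by one or two necks.

\begin{lemma}\label{extreme}
Let $\Omega\subset M_n$ be a connected subdomain bounded by one neck, or by two non-separating necks. Then $\Omega$ contains the top end or the bottom end of $M_n$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset X^-$ be a least-area surface with boundary $\partial\Omega$. About the center of each neck $\Gamma\subset\partial\Omega$, take the closed ball $Z$ of radius $2R_n\rho_n$. Here $R_n\to\infty$ so slowly that these balls are far apart compared with their radii, and that $M_n$ is a small perturbation of the catenoid in the concentric balls of twice the radius.

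We claim that $\Sigma\cap\partial Z$ is a single curve. Rescale so that $Z=\overline\B(2)$. Then $X^-\cap Z$ is a solid torus which collapses to a disk in the waist plane. By the curvature estimate, $\Sigma\cap\{1\le|x|\le2\}$ consists of some number $\mu$ of almost flat annular graphs over that plane. The curve $\Gamma$ and each of the $\mu$ curves of $\Sigma\cap\partial Z$ generate $H_1(X^-\cap Z;\Z_2)$, so $\mu$ is odd. Hence $\Sigma\cap Z$ has the same boundary as one half of the annulus $M_n\cap Z$ together with part of the thin band $X^-\cap\partial Z$. Comparing areas gives $(3\pi-o(1))\mu\le4\pi+o(1)$, so $\mu=1$.

Let $S$ be a component of what remains of $\Sigma$ when the interiors of the balls $Z$ are removed. It is non-compact by Lemma~\ref{convex}(1). Along $\partial S$ its normal is close to the axes of the catenoids, so by Lemma~\ref{gauss} it is almost vertical on all of $S$. Cap the boundary curves of $S$ by almost flat disks. The vertical projection of the result is a proper local diffeomorphism onto the plane, hence a diffeomorphism. So $S$ has exactly one end.

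It follows that the sum of the necks attached to $S$ is homologous mod $2$ in $X^-$ to a far curve. By Lemma~\ref{hom}(2), this sum is homologous in $M_n$ to some $c_j$. A non-separating neck is not homologous to any $c_j$, so all of $\partial\Omega$ is attached to $S$.

On the other hand, $\partial\Omega$ is homologous to the sum of the $\ve_i$ over the ends of $\Omega$. The set of these ends is therefore $\{1,\dots,j\}$ or $\{j+1,\dots,k_n\}$. It is non-empty, because $\Omega$ is not compact.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
Cut $M_n$ along the $e$ non-separating necks, obtaining $v$ pieces. Then $e-v+1\le g$. If $e\ge2$, each piece has at least two boundary curves, and by Lemma~\ref{extreme} at most two pieces have exactly two. So $2e\ge3v-2\ge3(e-g)+1$. In all cases $e\le3g$.

Now cut $M_n$ along the $e'$ separating necks instead. The pieces form a tree. By Lemma~\ref{extreme} it has at most two leaves, so it is a path. If $e'\ge2$, then $e'-1$ pieces are bounded by two necks.

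A separating neck has vertical flux. So its limit catenoid is vertical, and the neck lies in a horizontal plane. Suppose that a piece $\Omega$ bounded by two necks has genus zero. Then all its fluxes are vertical, because its homology is generated by the necks and the loops around its ends. Both disks lie in $X^+$, so together with $\Omega$ they bound a region with dihedral angles close to $\pi/2$. By Theorem~\ref{ros}, $\Omega$ is an annulus. This is impossible, since $\Omega$ has two boundary curves and an end.

Hence $e'-1\le g$, and $e+e'\le4g+1$.
\end{proof}

\subsection{Controlling the curvature away from the centers.}

Centers exist by Lemma~\ref{pick}. By Proposition~\ref{count}, we can pass to a subsequence with a family of pairwise independent centers $p^1_n,\dots,p^m_n$ that is as large as possible among all subsequences. Put
\[
\rho^i_n=r_n(p^i_n),\qquad d_n(x)=\min_i|x-p^i_n|.
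\]
There is $c>0$ such that
\begin{equation}\label{lower}
r_n\ge c\,d_n\quad\text{on }\R^3.
\end{equation}
Otherwise $d_n(x_n)/r_n(x_n)\to\infty$ for some points $x_n$, and Lemma~\ref{pick} with $s_n=d_n(x_n)/2$ gives one more independent center.

By (\ref{lower}), Theorem~\ref{compact} applies to $(M_n-p^i_n)/t_n$ for \emph{any} scales $t_n>0$. We take for $P$ the set of limits of the rescaled centers that stay bounded. If $t_n/\rho^i_n\to\infty$, then case (c) is impossible, because the rescaled function $r_n$ tends to zero at the origin.

\begin{lemma}\label{curv}
There is $R>0$ such that, along a subsequence, $|A|\,d_n<1$ on $M_n$ outside the balls $B^i_n=\B(p^i_n,R\rho^i_n)$.
\end{lemma}

\begin{proof}
The set $E_n=\{x\in M_n: |A|(x)\,d_n(x)\ge1\}$ is compact, because $M_n$ has finite total curvature. Let $t^i_n$ be the maximum of $\rho^i_n$ and of the values $d_n(x)$ at those $x\in E_n$ for which $p^i_n$ is a nearest center. We may assume that each ratio $t^i_n/\rho^i_n$ is bounded or tends to infinity. In the second case call $i$ \emph{bad}. We must show that no index is bad.

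Otherwise, take the bad index $i$ with the largest $t_n=t^i_n$, and apply Theorem~\ref{compact} to $(M_n-p^i_n)/t_n$. Case (c) is impossible, since $i$ is bad. Case (a) is impossible too: the point of $E_n$ realizing $t_n$ gives a rescaled point with $|A|\ge1$ whose distance to $P$ tends to $1$.

In case (b), choose a point of the line at distance greater than $2$ from $P$. It is a limit of rescaled points $y_n\in E_n$. A nearest center $p^j_n$ to $y_n$ satisfies $|p^j_n-p^i_n|=O(t_n)$ and $t^j_n\ge d_n(y_n)>2t_n$. By the choice of $i$, the index $j$ is not bad. But then independence gives
\[
t^j_n=O(\rho^j_n)=o(|p^j_n-p^i_n|)=o(t_n),
\]
a contradiction.
\end{proof}

\subsection{The final contradiction.}

Consider the surfaces rescaled at one of the centers $p^i_n$. Case (a) of Theorem~\ref{compact} is excluded by $(\star)$, and case (b) by Lemma~\ref{curv}. So they converge smoothly, with multiplicity one, to a properly embedded surface. Enlarge $R$ so that $\partial\B(R)$ is transverse to all $m$ limits. Then
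\[
M_n'=M_n\setminus\bigcup_iB^i_n
\]
has a bounded number of boundary curves. Since $M_n$ is connected, $M'_n$ has a bounded number of components. The next lemma therefore contradicts $k_n\to\infty$.

\begin{lemma}\label{oneend}
For $n$ large, each component of $M'_n$ has at most one end.
\end{lemma}

\begin{proof}
Suppose that, along a subsequence, there are proper paths $\beta\colon\R\to M'_n$ joining two different ends. Put
\[
t_n=\sup_\beta\ \min_\beta d_n .
\]
This number is positive. It is finite because different ends are separated by a compact set. Choose such a path $\beta_n$ on which $d_n\ge t_n/2$. We will modify it so that $d_n\ge2t_n$, which is absurd.

We may assume that all ratios $|p^i_n-p^j_n|/t_n$ converge in $[0,\infty]$. Group together the centers for which the limit is finite, and fix $K>3$ exceeding every finite limit by more than $3$. For each group choose one center $p^i_n$, and let $Z=\overline\B(p^i_n,Kt_n)$. After small adjustments, $\partial Z$ is transverse to $M_n$ and to $\beta_n$. The balls $Z$ are disjoint, and $d_n\ge2t_n$ outside their interiors. By independence, each $Z$ misses the balls $B^j_n$ of the other groups.

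It suffices to show that each arc of $\beta_n\cap Z$ has both endpoints on one curve of $M_n\cap\partial Z$, and that this curve lies in $M'_n$. We can then replace the arc by an arc of that curve.

Suppose first that the group has one center. Then $d_n(x)=|x-p^i_n|$ on $Z$. If $Z\subset\overline{B^i_n}$ there are no arcs. Otherwise the claim follows from Lemma~\ref{curv} and Lemma~\ref{convex}(2), applied to the shell $Z\setminus B^i_n$.

Now suppose that the group has several centers. By independence, $\rho^j_n=o(t_n)$ for each of them, so $M_n\cap\partial Z\subset M_n'$. Apply Theorem~\ref{compact} to $(M_n-p^i_n)/t_n$, and work at this scale. Case (c) is impossible, and (b) is excluded by Lemma~\ref{curv}. So (a) holds, with some limit normal direction $\nu$.

Suppose that arcs $\tau_n$ of $\beta_n\cap Z$ violate the claim, and choose $x_n\in\tau_n$ converging to a point $x$. The arcs stay at distance greater than $1/3$ from $P$. Let $\Pi$ be the plane through $x$ orthogonal to $\nu$. Let $U\subset\Pi$ be a large closed disk, containing $\Pi\cap Z$ in its interior, minus small disjoint open disks about the points of $P\cap\Pi$. Take these of radius less than $1/4$, and so small that the cylinders in the direction $\nu$ over their boundary circles miss $P$.

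The lifts of these circles to $M_n$ near $\Pi$ are closed. Indeed, by properness a non-closed lift would spiral along its cylinder until it reached a fixed distance from $\Pi$, which we choose larger than that of any point of $P$. But there, by (a), the sheets are graphs over the whole small disk, so the lift would close. A closed lift covers the circle once, by embeddedness.

Hence the sheet of $M_n$ through $x_n$ is a graph over $U$, and it converges smoothly to $U$. Its boundary lies outside $Z$ or within distance $1/3$ of $P$, so it contains $\tau_n$. Being $C^2$-close to a plane, it meets the sphere $\partial Z$ in at most one curve. This contradicts the choice of $\tau_n$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
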